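\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\def\cD{\mathscr{D}}\def\cE{\mathscr{E}}\def\cF{\mathscr{F}}\def\cG{\mathscr{G}}
\def\cR{\mathscr{R}}\def\cS{\mathfrak{S}}\def\cV{\mathscr{V}}\def\cW{\mathscr{W}}
\def\BZ{\mathbb{Z}}\def\BQ{\mathbb{Q}}
\def\add{\operatorname{add}}\def\mod{\operatorname{mod}}\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}\def\RHom{\operatorname{RHom}}\def\Tor{\operatorname{Tor}}
\def\dual{\operatorname{D}}\def\Db{\cD^{\operatorname{b}}}\def\rad{\operatorname{rad}}
\def\gldim{\operatorname{gldim}}\def\il{\rightsquigarrow}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

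\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Higher noncrossing partitions]{Wide subcategories, dimension vectors, and higher noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Dynkin quiver, wide subcategories are controlled by the root system and classified by noncrossing partitions. We prove higher analogues for the wide subcategories of a $d$-cluster tilting subcategory $\cF \subseteq \mod(\Phi)$ with an additive generator.

\bigskip\noindent
Wideness can always be tested on pairs of indecomposable objects. If $\Phi$ is $d$-representation finite, and $d$ is odd or $\Phi$ has an acyclic quiver, then a wide subcategory contains every indecomposable object of $\cF$ whose dimension vector lies in its linear span.

\bigskip\noindent
We classify the wide subcategories for all higher Nakayama algebras, linear and cyclic, by higher noncrossing partitions. Each of them belongs to a product of higher Nakayama algebras.
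\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d \geqslant 1$. Herschend, J\o rgensen, and Vaso defined wide subcategories of $d$-abelian categories in \cite{HJV}, motivated by the link between classic wide subcategories and combinatorics. This paper establishes parts of that link for arbitrary $d$.

\subsection{Outline}
Let $(\Phi,\cF)$ be a $d$-homological pair, so $\Phi$ is a finite dimensional algebra and $\cF \subseteq \mod(\Phi)$ is $d$-cluster tilting. By \cite[thm.\ A]{HJV}, the functorially finite wide subcategories of $\cF$ correspond to $d$-pseudoflat epimorphisms $(\Phi,\cF) \to (\Gamma,\cG)$. This does not say which sets of indecomposables form wide subcategories. For $d \geqslant 2$, the answer has been worked out for a family of truncated path algebras \cite[thm.\ C]{HJV} and for the higher Auslander algebras of type $A$ \cite{HJ}. Fedele carried such classifications over to the associated $(d+2)$-angulated categories \cite{F}.

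Theorems A and B below are general results on this question. Theorem C answers it for all higher Nakayama algebras, a class which includes self-injective algebras and other algebras of infinite global dimension.

\subsection{Classic background: Wide subcategories in Dynkin type}
The model is the following result of Ingalls and Thomas \cite{IT}, extended to other hereditary algebras in \cite{IS} and \cite{HK}.

{\bf Classic Theorem. }{\em
Let $Q$ be a Dynkin quiver. The wide subcategories of $\mod(kQ)$ are in bijection with the noncrossing partitions of the Weyl group of $Q$. The indecomposables of a wide subcategory are those whose dimension vectors lie in the moved space of the corresponding group element.
\hfill$\Box$}

So a wide subcategory gives a root subsystem, which is a condition on pairs of roots. It is cut out by a linear subspace. In type $A$ it is encoded by a noncrossing partition of a finite set. Our three theorems treat these three features in turn.

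\subsection{This paper: Wide subcategories in higher dimensions}
The definition of a wide subcategory refers to all morphisms and extensions between arbitrary direct sums. The first result reduces it to pairs of indecomposables.

{\bf Theorem A. }{\em
Let $(\Phi,\cF)$ be a $d$-homological pair where $\cF$ has an additive generator. An additive subcategory $\cW \subseteq \cF$ is wide if and only if the following hold for all indecomposable $x,y \in \cW$.
\begin{itemize}
\item[(a)] Each morphism $x \to y$ has a $d$-kernel and a $d$-cokernel in $\cF$ with terms in $\cW$.
\item[(b)] Each element of $\Ext^d_\Phi(x,y)$ is represented by a $d$-exact sequence with terms in $\cW$. \hfill$\Box$
\end{itemize}}

Recall that $\Phi$ is {\em $d$-representation finite} if $\gldim(\Phi) \leqslant d$ and there is a $d$-cluster tilting subcategory $\cF$ with an additive generator. Write $[x]$ for the class of $x$ in $K_0(\Phi) = K_0(\mod\Phi)$, that is, for its dimension vector. Let $K_0(\cW)$ be the subgroup generated by the $[w]$ with $w \in \cW$.

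{\bf Theorem B. }{\em
Let $\Phi$ be $d$-representation finite. Assume that $d$ is odd or that the quiver of $\Phi$ is acyclic. If $\cW \subseteq \cF$ is wide and $x \in \cF$ is indecomposable, then
\[
  x \in \cW \;\;\Leftrightarrow\;\; [x] \in K_0(\cW) \otimes \BQ.
\]
Hence $\cW \mapsto K_0(\cW)$ embeds the poset of wide subcategories of $\cF$ into the poset of direct summands of $K_0(\Phi)$ on which the Euler form is unimodular.
\hfill$\Box$}

For instance, a set of objects of $\cF$ whose dimension vectors span $K_0(\Phi) \otimes \BQ$ lies in no proper wide subcategory. The closest earlier result is Mizuno's theorem on dimension vectors of the indecomposables in $\cF$, see \cite{Mi}.

The higher Nakayama algebras were constructed by Jasso and K\"ulshammer \cite{JK}. For such an algebra, the indecomposables of $\cF$ are indexed by certain $(d+1)$-element sets of integers, up to translation. A {\em higher noncrossing partition} is a translation invariant collection of sets of integers subject to explicit inequalities, see Definition \ref{def:nc}.

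{\bf Theorem C. }{\em
Let $\Phi$ be a $d$-Nakayama algebra of type $A$ or $\widetilde{A}$, with arbitrary Kupisch series, and let $\cF$ be its distinguished $d$-cluster tilting subcategory.
\begin{enumerate}
\item There is a bijection
\[
  \{\mbox{ higher noncrossing partitions }\} \rightarrow \{\mbox{ wide subcategories of $\cF$ }\}.
\]
It sends $\cS$ to the additive closure of the indecomposables whose index set is contained in a member of $\cS$.
\item If $(\Phi,\cF) \to (\Gamma,\cG)$ is a $d$-pseudoflat epimorphism, then $\Gamma$ is Morita equivalent to a product of $d$-Nakayama algebras, one for each translation orbit in the corresponding $\cS$. \hfill$\Box$
\end{enumerate}}

The Kupisch series $(1,2,\ldots,n)$ gives the main result of Herschend and J\o rgensen \cite{HJ}. Our notion of crossing is adapted from theirs, but the proof does not use their theorem. For $d=1$, wide subcategories over Nakayama algebras were studied in \cite{As} and \cite{Ma}.

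These results fall short of a full higher Ingalls--Thomas theorem. We do not identify the image of the embedding in Theorem B in general, and Example \ref{exa:small} shows that the evident numerical conditions do not describe it. The case of even $d$ and a quiver with oriented cycles is left open. We also assume throughout that $\cF$ has an additive generator, so nothing is said about subcategories which fail to be functorially finite.

Section \ref{sec:def} recalls the background. Sections \ref{sec:A} and \ref{sec:B} prove Theorems A and B. Section \ref{sec:nak} describes higher Nakayama algebras, and Section \ref{sec:C} proves Theorem C.

\section{Definitions}
\label{sec:def}

The material in this section is known; see \cite{HJV}, \cite{I2}, \cite{J}.

\begin{Setup}
The field $k$ is algebraically closed, algebras are finite dimensional over $k$, and modules are finitely generated right modules. We write $\dual = \Hom_k(-,k)$. An {\em additive subcategory} is a full subcategory closed under isomorphisms, sums, and summands. \hfill$\Box$
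\end{Setup}

\begin{Definition}[$d$-homological pairs]
A functorially finite full subcategory $\cF \subseteq \mod(\Phi)$ is {\em $d$-cluster tilting} if
\[
  \cF = \{ m \mid \Ext^i_\Phi(\cF,m) = 0 \mbox{ for } 0<i<d \}
      = \{ m \mid \Ext^i_\Phi(m,\cF) = 0 \mbox{ for } 0<i<d \}.
\]
Then $(\Phi,\cF)$ is a {\em $d$-homological pair}. A {\em $d$-pseudoflat epimorphism} $(\Phi,\cF) \to (\Gamma,\cG)$ is a ring epimorphism of algebras $\phi : \Phi \to \Gamma$ with $\Tor_d^\Phi(\Gamma,\Gamma) = 0$, such that restriction of scalars $\phi_*$ sends $\cG$ into $\cF$. \hfill$\Box$
\end{Definition}

\begin{Definition}[Wide subcategories]
\label{def:wide}
A {\em $d$-kernel} of $f_1 \to f_0$ in $\cF$ is a complex
\[
  0 \to f_{d+1} \to \cdots \to f_2 \to f_1 \to f_0
\]
in $\cF$ which each $\cF(f,-)$ makes exact. The dual notion is a {\em $d$-cokernel}. A {\em $d$-exact sequence} is an exact sequence of modules
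\begin{equation}
\label{equ:dexact}
  0 \to f' \to m_d \to \cdots \to m_1 \to f'' \to 0
\end{equation}
with terms in $\cF$. An additive subcategory $\cW \subseteq \cF$ is {\em wide} if:
\begin{enumerate}
\item every morphism in $\cW$ has a $d$-kernel with terms in $\cW$;
\item every morphism in $\cW$ has a $d$-cokernel with terms in $\cW$;
\item every $d$-exact sequence with end terms in $\cW$ is Yoneda equivalent to one with all terms in $\cW$. \hfill$\Box$
\end{enumerate}
\end{Definition}

\begin{Remark}
\label{rmk:facts}
All morphisms in $\cF$ have $d$-kernels and $d$-cokernels \cite[thm.\ 3.16]{J}. These are exact sequences of modules because $\Phi, \dual\!\Phi \in \cF$.

For $f',f'' \in \cF$, each $\xi \in \Ext^d_\Phi(f'',f')$ is represented by a sequence \eqref{equ:dexact}, see \cite[prop.\ A.1]{I2}. For $f \in \cF$, dimension shifting gives exact sequences
\begin{gather}
\label{equ:les}
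  0 \to \cF(f,f') \to \cF(f,m_d) \to \cdots \to \cF(f,f'')
  \stackrel{\xi}{\to} \Ext^d_\Phi(f,f') \to \Ext^d_\Phi(f,m_d), \\
\label{equ:les2}
  \cF(m_d,f) \to \cF(f',f) \stackrel{\xi}{\to} \Ext^d_\Phi(f'',f).
\end{gather}
\hfill$\Box$
\end{Remark}

\section{Proof of Theorem A}
\label{sec:A}

The proof takes place in the functor category, in the spirit of \cite{APT}.

\begin{Setup}
In this section $\cF$ has an additive generator, and $\cW$ is an additive subcategory satisfying (a) and (b) of Theorem A.

Let $\mod(\cF)$ be the category of contravariant $k$-linear functors $\cF \to \mod(k)$. It is the module category of a finite dimensional algebra. Its projectives are the $H_f = \cF(-,f)$, and its simples are the tops $S_z$ of the $H_z$ with $z$ indecomposable. Put $E_f = \Ext^d_\Phi(-,f)|_{\cF}$. \hfill$\Box$
\end{Setup}

A functor $F$ is {\em $\cW$-generated} if $\Hom(F,S_z) = 0$ for all indecomposable $z \notin \cW$. Let $\cR$ consist of the $F$ with $\Ext^i(F,S_z) = 0$ for all $i \geqslant 0$ and all indecomposable $z \notin \cW$. Equivalently, $F$ has a projective resolution by functors $H_w$ with $w \in \cW$, and then its minimal resolution has this form. If two terms of a short exact sequence are in $\cR$, then so is the third.

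Let $\cE$ consist of the functors with a finite filtration whose factors embed into functors $H_y$ or $E_y$ with $y \in \cW$ indecomposable. It is closed under subfunctors and extensions, and contains $H_w$ and $E_w$ for all $w \in \cW$.

\begin{Lemma}
\label{lem:cyclic}
Let $x,y \in \cW$ be indecomposable, let $E$ be $H_y$ or $E_y$, and let $F_1$ be the image of a morphism $H_x \to E$. Then $F_1 \in \cR$ and $E/F_1 \in \cE$.
\end{Lemma}

\begin{proof}
Suppose $E = E_y$. The morphism is given by a class in $\Ext^d_\Phi(x,y)$, which by (b) is represented by a sequence \eqref{equ:dexact} with terms in $\cW$. Then \eqref{equ:les} resolves $F_1$ by functors $H_w$ with $w \in \cW$, and it embeds $E/F_1$ into $E_{m_d}$.

Suppose $E = H_y$. The morphism is given by some $\alpha : x \to y$. By (a), there is a $d$-kernel $0 \to w_{d+1} \to \cdots \to w_2 \to x \to y$ with terms in $\cW$. This shows $F_1 \in \cR$.

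Let $j$ be the image of $\alpha$ in $\mod(\Phi)$, so $F_1 \subseteq \Hom_\Phi(-,j) \subseteq H_y$. Dimension shifting along the exact sequence
\[
  0 \to w_{d+1} \to \cdots \to w_2 \to x \to j \to 0
\]
embeds $\Hom_\Phi(-,j)/F_1$ into $E_{w_{d+1}}$. By (a), there is also an exact sequence $x \to y \to w$ with $w \in \cW$. It embeds $H_y/\Hom_\Phi(-,j)$ into $H_w$. Hence $H_y/F_1 \in \cE$.
\end{proof}

\begin{Lemma}
\label{lem:generated}
Each $\cW$-generated functor $F \in \cE$ belongs to $\cR$.
\end{Lemma}

\begin{proof}
We use induction on the length of $F$, and may assume $F \neq 0$. There is a non-zero morphism $F \to E$, where $E$ is $H_y$ or $E_y$ with $y \in \cW$ indecomposable. Its kernel $F'$ and image $F''$ are in $\cE$.

Suppose $F' \neq 0$. Then $F''$ is $\cW$-generated and shorter than $F$, so $F'' \in \cR$. The exact sequences
\[
  \Hom(F,S_z) \to \Hom(F',S_z) \to \Ext^1(F'',S_z)
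\]
show that $F'$ is $\cW$-generated. Hence $F' \in \cR$ by induction, and $F \in \cR$.

Suppose $F' = 0$, so $F \subseteq E$. There is a non-zero morphism $H_x \to F$ with $x \in \cW$ indecomposable. Let $F_1$ be its image. By Lemma \ref{lem:cyclic} we have $F_1 \in \cR$, and $F/F_1 \subseteq E/F_1$ is in $\cE$. As $F/F_1$ is $\cW$-generated and shorter than $F$, it is in $\cR$. So $F \in \cR$.
\end{proof}

{\em Proof }(of Theorem A).
A wide subcategory satisfies (a) and (b) by Remark \ref{rmk:facts}. Conversely, assume (a) and (b). We verify the conditions of Definition \ref{def:wide}.

(i): Let $w_1 \to w_0$ be in $\cW$. The image of $H_{w_1} \to H_{w_0}$ is in $\cR$ by Lemma \ref{lem:generated}, hence so is the kernel. The kernel has projective dimension at most $d-1$ because $\cF$ has $d$-kernels. Its minimal projective resolution gives a $d$-kernel with terms in $\cW$.

(ii): Conditions (a) and (b) are self-dual, so (i) applies to $\dual\!\cW \subseteq \dual\!\cF$.

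(iii): Consider \eqref{equ:dexact} with $f',f'' \in \cW$. By \eqref{equ:les} it gives a projective resolution of the image of $H_{f''} \to E_{f'}$, and this image is in $\cR$ by Lemma \ref{lem:generated}. Thus \eqref{equ:dexact} is the direct sum of a complex with terms in $\cW$ and of complexes $z \stackrel{1}{\to} z$ with $z \notin \cW$ indecomposable. The latter do not involve the end terms. Deleting them gives a Yoneda equivalent sequence with terms in $\cW$. \hfill$\Box$

\section{Proof of Theorem B}
\label{sec:B}

\begin{Setup}
In this section $\Phi$ is $d$-representation finite. Let $\nu$ be the Serre functor of $\Db(\mod\Phi)$ and put $\nu_d = \nu \circ [-d]$. Let
\[
  \chi(u,v) = \sum_i (-1)^i \dim \Hom(u,v[i])
\]
be the Euler form. By \cite[thms.\ 1.21 and 1.23]{I1}, the category
\begin{equation}
\label{equ:V}
  \cV = \add\{ f[dj] \mid f \in \cF,\ j \in \BZ \} = \add\{ \nu_d^i\Phi \mid i \in \BZ \}
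\end{equation}
is $d$-cluster tilting in $\Db(\mod\Phi)$. \hfill$\Box$
\end{Setup}

\begin{Remark}
\label{rmk:one_degree}
Equation \eqref{equ:V} shows that $\nu$ preserves $\cV$. So if $y \in \cF$ is indecomposable, then $\RHom_\Phi(y,\Phi) \cong \dual(\nu y)$ has cohomology in a single degree. If $y$ is not projective, then $\Ext^i_\Phi(y,\Phi) \neq 0$ for $i$ the projective dimension of $y$, whence $\Hom_\Phi(y,\Phi) = 0$. \hfill$\Box$
\end{Remark}

\begin{Lemma}
\label{lem:same_class}
Assume that $d$ is odd or that the quiver of $\Phi$ is acyclic. Let $\eta : x \to y$ be a morphism in $\cV$ with $x$ indecomposable. If $[x] = [y]$ and $\eta$ induces a bijection $\Hom(y,y) \to \Hom(x,y)$, then $x \cong y$.
\end{Lemma}

\begin{proof}
After applying a power of $\nu_d$, we may assume that $x = p$ is an indecomposable projective module. Each indecomposable summand of $y$ is a shift of an object of $\cF$. It receives a non-zero morphism from $p$ by the assumption on $\eta$, so the shift is zero. Thus $y \in \cF$ is a module with the dimension vector of $p$.

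{\em Case 1: $d$ is odd.} Write $y = q \oplus y'$, where $q$ is projective and $y'$ has no projective summands. By Remark \ref{rmk:one_degree},
\[
  \chi(y,p) = \dim\Hom(q,p) - \dim\Ext^d(y',p) \leqslant \dim\Hom(q,p) = \dim\Hom(q,y).
\]
On the other hand, $[p] = [y]$ gives
\[
  \chi(y,p) = \chi(p,y) = \dim\Hom(p,y) = \dim\Hom(y,y).
\]
The right hand side is $\dim\Hom(q,y) + \dim\Hom(y',y)$. Hence $\Hom(y',y) = 0$, so $y' = 0$ and $y$ is projective. Since $\gldim(\Phi) < \infty$, projective modules are determined by their dimension vectors. So $y \cong p$.

{\em Case 2: the quiver is acyclic.} Number the indecomposable projectives $p_b$ and their tops $s_b$ so that each composition factor $s_c$ of $\rad p_b$ has $c<b$. Say $p = p_a$. The simple $s_a$ occurs once in $y$, and it occurs in every indecomposable summand of $y$. So $y$ is indecomposable.

For $b<a$ we have $\chi(y,p_b) = \chi(p_a,p_b) = 0$, and then $\RHom_\Phi(y,p_b) = 0$ by Remark \ref{rmk:one_degree}. As $s_b$ has a finite resolution by sums of the $p_c$ with $c \leqslant b$, we get $\Hom_\Phi(y,s_b) = 0$ for $b<a$. No $s_b$ with $b>a$ occurs in $y$. Hence $y$ has top $s_a$ and is a quotient of $p_a$. Comparing dimensions gives $y \cong p_a$.
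\end{proof}

{\em Proof }(of Theorem B).
Let $\cW \neq 0$ be wide. It has an additive generator, so it is functorially finite. By \cite[thm.\ A and prop.\ 5.8]{HJV}, we have $\cW = \phi_*(\cG)$ for a $d$-pseudoflat epimorphism $\phi : (\Phi,\cF) \to (\Gamma,\cG)$, where $\Gamma$ is $d$-representation finite and $\phi$ is a homological epimorphism. Thus
\[
  \phi_* : \Db(\mod\Gamma) \to \Db(\mod\Phi)
\]
is full and faithful, with left adjoint $L = - \otimes^{\rm L}_\Phi \Gamma$.

Let $\cV_\Gamma$ be the category \eqref{equ:V} for $\Gamma$, so $\phi_*(\cV_\Gamma) \subseteq \cV$. For $x \in \cF$, $v \in \cV_\Gamma$, and $0<i<d$, adjunction gives
\[
  \Hom(Lx,v[i]) \cong \Hom(x,\phi_*v[i]) = 0.
\]
Hence $Lx \in \cV_\Gamma$; this is also the basic observation behind \cite{F}. So $y = \phi_*Lx$ is a sum of shifts of objects of $\cW$, and it lies in $\cV$. The unit $\eta : x \to y$ induces a bijection $\Hom(y,y) \to \Hom(x,y)$.

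The functor $\phi_*L$ induces a linear endomorphism of $K_0(\Phi) \otimes \BQ$ fixing $[w]$ for each $w \in \cW$. If $x$ is indecomposable and $[x] \in K_0(\cW) \otimes \BQ$, then it follows that $[y] = [x]$. Lemma \ref{lem:same_class} gives $x \cong y$, so $x \in \cW$. The converse implication is trivial.

It follows that $\cW \subseteq \cW'$ if and only if $K_0(\cW) \subseteq K_0(\cW')$. Finally, $\cG$ contains the projective $\Gamma$-modules and $\gldim(\Gamma) < \infty$, so $K_0(\cW) = \phi_*K_0(\Gamma)$. The map $\phi_*$ on Grothendieck groups is split by $L$ and preserves the Euler form, which is unimodular on $K_0(\Gamma)$. \hfill$\Box$

\section{Higher Nakayama algebras}
\label{sec:nak}

This section recalls the construction of \cite{JK} and defines higher noncrossing partitions.

\begin{Setup}
\label{set:nak}
Fix a Kupisch series of one of the following two types.
\begin{itemize}
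\item Type $A$: Integers $\ell_0,\ldots,\ell_{n-1}$ with $\ell_0 = 1$ and $2 \leqslant \ell_i \leqslant \ell_{i-1}+1$ for $i>0$. Put $X = \{0,\ldots,n+d-1\}$ and $G = 0$.
\item Type $\widetilde{A}$: An $n$-periodic sequence $(\ell_i)_{i \in \BZ}$ with $2 \leqslant \ell_i \leqslant \ell_{i-1}+1$. Put $X = \BZ$ and $G = n\BZ$, acting by translation.
\end{itemize}
For $t \in X$ put $\rho(t) = t-d+1-\ell_{t-d}$, except that $\rho(t) = 0$ for $t<d$ in type $A$. The function $\rho$ is non-decreasing.

A finite non-empty set $T \subseteq X$ is {\em short} if $\min T \geqslant \rho(\max T)$. Its {\em hull} is the interval from $\min T$ to $\max T$. Non-empty subsets of the hull of a short set are short. A {\em tuple} is a short set $x = \{x_0 < \cdots < x_d\}$ with $d+1$ elements. For tuples $x,y$ write
\begin{align*}
  x \il y &\quad\mbox{if}\quad x_0 \leqslant y_0 < x_1 \leqslant y_1 < \cdots < x_d \leqslant y_d, \\
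  x \prec y &\quad\mbox{if}\quad x_0 < y_0 \leqslant x_1 < y_1 \leqslant \cdots \leqslant x_d < y_d \mbox{ and $x \cup y$ is short}.
\end{align*}
\hfill$\Box$
\end{Setup}

The $d$-Nakayama algebra $\Phi$ of the Kupisch series has a $d$-cluster tilting subcategory $\cF$ with the following description, see \cite[secs.\ 2 and 3]{JK}. The sequence $\lambda$ used there is related to our tuple by $x_i = \lambda_{i+1}+i$. In type $A$ with $\ell_i = i+1$, the description goes back to \cite{OT}.
\begin{itemize}
\item[(N1)] The indecomposables of $\cF$ are modules $M(x)$, indexed by the $G$-orbits of tuples.
\item[(N2)] There are morphisms $f_{yx} : M(x) \to M(y)$ for $x \il y$, depending only on the $G$-orbit of the pair $(x,y)$. The $f_{y'x}$ with $y' \in y+G$ and $x \il y'$ form a basis of $\cF(M(x),M(y))$. The composite $f_{zy}f_{yx}$ is $f_{zx}$ if $x \il z$, and is zero otherwise.
\item[(N3)] $M(x)$ is projective if and only if $x_0 = \rho(x_d)$.
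\end{itemize}

If $T = \{t_0 < \cdots < t_{d+1}\}$ is short, then its {\em faces} are the tuples $T^i = T \setminus \{t_i\}$. They satisfy $T^{d+1} \il \cdots \il T^0$ and $T^{d+1} \prec T^0$. The next two lemmas are essentially in \cite{JK}; we prove them in the form needed.

\begin{Lemma}
\label{lem:faces}
If $T$ is short with $d+2$ elements, then the morphisms of {\rm (N2)} form a $d$-exact sequence
\[
  0 \to M(T^{d+1}) \to M(T^d) \to \cdots \to M(T^0) \to 0.
\]
\end{Lemma}

\begin{proof}
The sequence is a complex because $T^{i+2} \not\il T^i$. Let $z$ be a tuple with $M(z)$ projective, and put $J = \{ i \mid z \il T^i \}$. We have $z \il T^i$ if and only if each of the intervals
\[
  [z_0,z_1),\ \ldots,\ [z_{d-1},z_d),\ [z_d,\infty)
\]
contains exactly one element of $T^i$.

Suppose $J \neq \emptyset$. Then $z_d \leqslant t_{d+1}$, so $z_0 = \rho(z_d) \leqslant \rho(t_{d+1}) \leqslant t_0$. Thus the $d+1$ intervals cover $T$ and each of them meets it. Exactly one contains two elements $t_i,t_{i+1}$, and $J = \{i,i+1\}$. The differential sends $f_{T^{i+1}z}$ to $f_{T^iz}$. Summing over the translates of $z$, we see that $\cF(M(z),-)$ makes the complex exact.
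\end{proof}

\begin{Lemma}
\label{lem:ext}
The space $\Ext^d_\Phi(M(y),M(x))$ has a basis of classes $\xi_{x'y}$, indexed by the $x' \in x+G$ with $x' \prec y$. If $x \prec y$ and $x \il z$, then $f_{zx}\xi_{xy}$ is $\xi_{zy}$ if $z \prec y$, and is zero otherwise.
\end{Lemma}

\begin{proof}
Put $p = \rho(y_d)$. If $y_0 = p$, then $M(y)$ is projective and no tuple satisfies $x \prec y$. Otherwise let $T = \{p\} \cup y$. The modules $M(T^1),\ldots,M(T^d)$ are projective by (N3). By Lemma \ref{lem:faces}, the $\Ext$ group is the cokernel of
\[
  \cF(M(T^d),M(x)) \to \cF(M(T^{d+1}),M(x)),
\]
naturally in $M(x)$. The cokernel has a basis of the $f_{x'T^{d+1}}$ with $T^{d+1} \il x'$ and $T^d \not\il x'$. These conditions say
\[
  p \leqslant x'_0 < y_0 \leqslant x'_1 < \cdots < y_{d-1} \leqslant x'_d < y_d,
\]
that is, $x' \prec y$. The last assertion follows from (N2).
\end{proof}

\begin{Definition}[Higher noncrossing partitions]
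\label{def:nc}
For $S \subseteq X$, let $\Delta(S)$ be the set of tuples contained in $S$. A {\em window} of $S$ is a set of $d+2$ consecutive elements of $S$.
\begin{itemize}
\item $S$ is {\em linked} if it is a tuple, or if it has at least $d+2$ elements and all its windows are short.
\item Linked sets $S,S'$ {\em cross} if there are $x \in \Delta(S)$ and $y \in \Delta(S')$ with $x \il y$, $y \il x$, $x \prec y$, or $y \prec x$.
\item A {\em higher noncrossing partition} is a $G$-stable set $\cS$ of linked subsets of $X$ such that no two distinct members cross.
\end{itemize}
Put $\cW_{\cS} = \add\{ M(x) \mid x \in \Delta(S),\ S \in \cS \}$. \hfill$\Box$
\end{Definition}

The members of $\cS$ need not cover $X$, need not be disjoint, and may be infinite. If $d=1$ and $\ell_i = i+1$, then $\cS$ consists of the blocks with at least two elements of a classic noncrossing partition of $X$.

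\begin{Example}
\label{exa:small}
Let $d=2$ and take the Kupisch series $(1,2)$, so $\Phi = kA_3/(\rad kA_3)^2$. The tuples are $012$, $013$, $023$, $123$, and each crosses its two neighbours in this cyclic order. There are eight higher noncrossing partitions: the empty one, four consisting of one tuple, and
\[
  \{012,023\}, \quad \{013,123\}, \quad \{0123\}.
\]
The dimension vectors of $M(012)$ and $M(013)$ span a direct summand of $K_0(\Phi)$ with unimodular Euler form, and it contains the dimension vector of no other indecomposable of $\cF$. Yet these two modules do not form a wide subcategory. \hfill$\Box$
\end{Example}

\begin{Lemma}
\label{lem:connected}
Any two tuples in a linked set $S$ are joined by a sequence of tuples in which successive members are faces of a common short $(d+2)$-element subset of $S$.
\end{Lemma}

\begin{proof}
If the hull of a tuple contains a further element of $S$, add that element and remove the maximum. This shrinks the hull. Repeating, we reach a tuple of consecutive elements of $S$. Two neighbouring tuples of this kind are faces of a window.
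\end{proof}

\section{Proof of Theorem C}
\label{sec:C}

Proposition \ref{pro:is_wide} shows that each $\cW_{\cS}$ is wide, and Proposition \ref{pro:surjective} shows that there are no other wide subcategories. The first lemma holds for any $d$-homological pair.

\begin{Lemma}
\label{lem:adjoints}
Let $\cW \subseteq \cF$ be an additive subcategory whose inclusion has a left adjoint $L$ and a right adjoint $R$. Assume that each object of $\cW$ is a quotient of some $q \in \cW$ with $\Ext^d_\Phi(q,\cW) = 0$. Then $\cW$ is wide.
\end{Lemma}

\begin{proof}
For a complex $C$ in $\cF$ and $f \in \cF$ we have
\[
  \cF(f,RC) \cong \cF(Lf,RC) \cong \cF(Lf,C).
\]
So $R$ sends $d$-kernels in $\cF$ to $d$-kernels in $\cF$. As $R$ fixes $\cW$, this gives Definition \ref{def:wide}(i). Part (ii) is dual.

Consider \eqref{equ:dexact} with $f',f'' \in \cW$. Applying $R$ gives a $d$-kernel
\[
  0 \to f' \to Rm_d \to \cdots \to Rm_1 \to f''.
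\]
Choose a surjection $q \to f''$ as in the statement. It lifts to $m_1$ by \eqref{equ:les}, hence to $Rm_1$. So $Rm_1 \to f''$ is surjective and the displayed sequence is $d$-exact. The counit is a Yoneda equivalence from it to \eqref{equ:dexact}.
\end{proof}

\begin{Proposition}
\label{pro:is_wide}
If $\cS$ is a higher noncrossing partition, then $\cW_{\cS}$ is wide.
\end{Proposition}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:adjoints}.

{\em Left adjoint.} Fix a tuple $x$. Only finitely many tuples $y$ satisfy $x \il y$, and each lies in at most one member of $\cS$. If $S \in \cS$ contains such a $y$, define $z = z^S$ by
\[
  z_i = \min\{ s \in S \mid s \geqslant x_i \} \mbox{ for } i>0, \qquad
  z_0 = \min\{ s \in S \mid s \geqslant x_0,\ s \geqslant \rho(z_d) \}.
\]
If $y \in \Delta(S)$ and $x \il y$, then $z_i \leqslant y_i$ for $i>0$. Also $y_0 \geqslant \rho(y_d) \geqslant \rho(z_d)$, so $z_0 \leqslant y_0$. Hence $z$ is a tuple and $x \il z \il y$. Conversely, if $y \in \Delta(S)$ and $z \il y$, then $y_i < z_{i+1}$ forces $y_i < x_{i+1}$, so $x \il y$.

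As distinct members of $\cS$ do not cross, (N2) shows that
\[
  (f_{z^Sx})_S : M(x) \to \bigoplus_S M(z^S)
\]
becomes bijective under $\cF(-,w)$ for each $w \in \cW_{\cS}$. So the left adjoint exists.

{\em Right adjoint.} The same argument applies to the tuples $y \il x$, using
\[
  z_i = \max\{ s \in S \mid s \leqslant x_i \} \mbox{ for } i<d, \qquad
  z_d = \max\{ s \in S \mid s \leqslant x_d,\ \rho(s) \leqslant z_0 \}.
\]

{\em Quotients.} Let $y \in \Delta(S)$ with $S \in \cS$. Put $p = \min\{ s \in S \mid s \geqslant \rho(y_d) \}$ and $u = \{p,y_1,\ldots,y_d\}$. Either $u = y$, or Lemma \ref{lem:faces} for $\{p\} \cup y$ gives a surjection $M(u) \to M(y)$. No $x \in \Delta(S)$ satisfies $x \prec u$, by the choice of $p$. Neither does a tuple in another member of $\cS$. Lemma \ref{lem:ext} gives $\Ext^d_\Phi(M(u),\cW_{\cS}) = 0$.
\end{proof}

\begin{Setup}
From now on $\cW \subseteq \cF$ is wide, and $D$ is the $G$-stable set of tuples $x$ with $M(x) \in \cW$. A set $S \subseteq X$ is {\em full} if $\Delta(S) \subseteq D$. A {\em simplex} is a short full set with $d+2$ elements. We write $x[i \mapsto t]$ for the set obtained from $x$ on replacing $x_i$ by $t$. \hfill$\Box$
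\end{Setup}

\begin{Lemma}
\label{lem:rules}
Let $x,y \in D$.
\begin{enumerate}
\item If $x \il y$, $i<d$, and $x_i<y_i$, then $x[i+1 \mapsto y_i] \in D$.
\item If $x \il y$, $i>0$, and $x_i<y_i$, then $y[i-1 \mapsto x_i] \in D$.
\item If $x \prec y$ and $y_i \notin x$, then $x[i \mapsto y_i] \in D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each part, let $z$ be the set in question. It lies in the hull of $x$, $y$, or $x \cup y$ respectively, so it is a tuple.

(i): We have $z \il x$ and $z \not\il y$, so $f_{yx}f_{xz} = 0$. Hence $f_{xz}$ factors through the morphism $w \to M(x)$ in a $d$-kernel of $f_{yx}$, where $w \in \cW$. By (N2), the components of this morphism are linear combinations of basis elements $f_{xu}$ with $u \in D$ and $u \not\il y$. Expanding the factorisation in the bases gives such a $u$ with $z \il u \il x$. Then $u = x[i+1 \mapsto t]$ with $y_i \leqslant t \leqslant x_{i+1}$. If $t>y_i$ then $u \il y$, which is false. So $z = u \in D$.

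(ii): We have $y \il z$ and $x \not\il z$. A $d$-cokernel of $f_{yx}$ similarly gives $u \in D$ with $y \il u \il z$ and $x \not\il u$. Then $u = y[i-1 \mapsto t]$ with $y_{i-1} \leqslant t \leqslant x_i$, and $x \not\il u$ forces $t = x_i$.

(iii): We have $x \il z$ and $z \not\prec y$, so $f_{zx}\xi_{xy} = 0$. Represent $\xi_{xy}$ by a $d$-exact sequence with terms in $\cW$. By \eqref{equ:les2}, $f_{zx}$ factors through its first morphism, and that morphism annihilates $\xi_{xy}$. By Lemma \ref{lem:ext}, its components are linear combinations of $f_{ux}$ with $u \in D$ and $u \not\prec y$. So there is such a $u$ with $x \il u \il z$. Then $u = x[i \mapsto t]$ with $x_i \leqslant t \leqslant y_i$, and $u \not\prec y$ forces $t = y_i$.
\end{proof}

\begin{Lemma}
\label{lem:simplex}
Let $T$ be short with $d+2$ elements. If $D$ contains two faces $T^i$ and $T^{i+1}$, or contains $T^0$ and $T^{d+1}$, then $T$ is a simplex.

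Consequently, in the three parts of Lemma \ref{lem:rules}, the sets $x \cup \{y_i\}$, $y \cup \{x_i\}$, and $x \cup \{y_i\}$ respectively are simplices.
\end{Lemma}

\begin{proof}
Lemma \ref{lem:rules}(i) and (ii), applied to $T^{i+1} \il T^i$, give $T^{i+2} \in D$ if $i<d$ and $T^{i-1} \in D$ if $i>0$. Iterating gives all faces. Lemma \ref{lem:rules}(iii), applied to $T^{d+1} \prec T^0$, gives $T^d \in D$, which reduces the second case to the first.

In each part of Lemma \ref{lem:rules}, the new tuple and one of the given tuples are neighbouring faces of the stated set.
\end{proof}

\begin{Lemma}
\label{lem:exchange}
Let $R$ have $d+3$ elements and let $s<t$ be in $R$. If $R \setminus \{s\}$ and $R \setminus \{t\}$ are simplices, then $R$ is full.
\end{Lemma}

\begin{proof}
If $R$ is not short, then $s = \min R$ and $t = \max R$, and no tuple contains both. So $R$ is full. Assume that $R$ is short, and use induction on the number $m$ of elements of $R$ strictly between $s$ and $t$.

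Suppose that $m=0$, or that $s = \min R$ and $t = \max R$. For each other $a \in R$, Lemma \ref{lem:simplex} applies to the faces of $R \setminus \{a\}$ which omit $s$ and $t$. So every $R \setminus \{a\}$ is full, and hence so is $R$.

Otherwise, let $s^+$ be the successor of $s$ and $t^-$ the predecessor of $t$ in $R$. By induction, it is enough to show that $R \setminus \{s^+\}$ or $R \setminus \{t^-\}$ is a simplex. If $m=1$, then $s$ and $t$ are neighbours in $R \setminus \{s^+\}$, and Lemma \ref{lem:simplex} applies.

If $m \geqslant 2$, consider the tuples
\[
  x = R \setminus \{s^+,t\}, \qquad y = R \setminus \{s,t^-\}.
\]
They lie in $D$ and satisfy $x \il y$. They differ in two positions $i<j$, where $(x_i,y_i) = (s,s^+)$ and $(x_j,y_j) = (t^-,t)$. If $t \neq \max R$, then $j<d$, so $x \cup \{t\} = R \setminus \{s^+\}$ is a simplex by Lemma \ref{lem:simplex}. If $s \neq \min R$, then $i>0$, so $y \cup \{s\} = R \setminus \{t^-\}$ is a simplex.
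\end{proof}

\begin{Lemma}
\label{lem:growth}
Let $S$ be linked and full, and let $t \notin S$. If $x \cup \{t\}$ is a simplex for some $x \in \Delta(S)$, then $S^+ = S \cup \{t\}$ is linked and full.
\end{Lemma}

\begin{proof}
Call $u \in \Delta(S)$ {\em near} if $u \cup \{t\}$ is short, and {\em good} if $u \cup \{t\}$ is a simplex. Call near tuples $u,u'$ {\em adjacent} if $u \cup u'$ is short with $d+2$ elements. Then $u \cup u'$ is a simplex because $S$ is full. By Lemma \ref{lem:exchange} for $u \cup u' \cup \{t\}$, a near tuple adjacent to a good one is good.

Let $u$ be near. If $u \cup \{t\}$ is not a window of $S^+$, then its hull contains some $s \in S \setminus u$. At least one endpoint of $u \cup \{t\}$ is in $u$. Replacing it by $s$ gives an adjacent near tuple and shrinks the hull. So each near tuple is joined by adjacencies to a near tuple $u$ for which $u \cup \{t\}$ is a window of $S^+$.

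Suppose that $t$ is the least or the greatest element of $S^+$. Then only one window contains $t$, and it is short by the previous paragraph applied to $x$.

Suppose that $t$ is neither. Then each window containing $t$ lies in the hull of $d+1$ or $d+2$ consecutive elements of $S$, so it is short. Deleting $t$ from two neighbouring windows which contain it gives adjacent tuples, since their union is a window of $S$.

In both cases $S^+$ is linked and any two near tuples are joined by adjacencies. As $x$ is good, all near tuples are good.

Finally, let $v \in \Delta(S^+)$ contain $t$. It lies in a short $(d+2)$-element subset of $S^+$: add an element of $S^+$ from its hull, or extend it to a window if there is none. This subset is $u \cup \{t\}$ with $u$ near, so $v \in D$.
\end{proof}

\begin{Proposition}
\label{pro:surjective}
Let $\cS$ be the set of maximal linked full subsets of $X$. Then $\cS$ is a higher noncrossing partition and $\cW = \cW_{\cS}$.
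\end{Proposition}

\begin{proof}
Each tuple in $D$ is linked and full, and the union of a chain of linked full sets is linked and full. So each tuple in $D$ lies in a member of $\cS$, whence $\cW = \cW_{\cS}$. Clearly $\cS$ is $G$-stable. Lemma \ref{lem:growth} and maximality give:
\begin{equation}
\label{equ:max}
  \mbox{If a simplex has a face in $S \in \cS$, then it is contained in $S$.}
\end{equation}

Suppose that $S,S' \in \cS$ cross. By symmetry, there are $x \in \Delta(S)$ and $y \in \Delta(S')$ with $x \prec y$ or $x \il y$. We claim $y \subseteq S$.

If $x \prec y$, then $x \cup \{y_i\}$ is a simplex for each $y_i \notin x$ by Lemma \ref{lem:simplex}, and \eqref{equ:max} applies.

If $x \il y$, the same argument gives $y_0,\ldots,y_{d-1} \in S$. Then $x' = \{y_0,\ldots,y_{d-1},x_d\}$ lies in the hull of $x$, so it belongs to $\Delta(S)$. If $x' \neq y$, then $x'$ and $y$ are neighbouring faces of $x' \cup y$, which has the same hull as $y$. So $x' \cup y$ is a simplex, and $y \subseteq S$ by \eqref{equ:max}.

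Thus $S$ and $S'$ share a tuple. Lemma \ref{lem:connected} and \eqref{equ:max} now give $S' \subseteq S$, so $S' = S$.
\end{proof}

{\em Proof }(of Theorem C).
(i): The map $\cS \mapsto \cW_{\cS}$ is well defined and surjective by Propositions \ref{pro:is_wide} and \ref{pro:surjective}. Consider the tuples $x$ with $M(x) \in \cW_{\cS}$, and the equivalence relation on them generated by $\il$. By Lemma \ref{lem:connected} and the noncrossing condition, its classes are the sets $\Delta(S)$ with $S \in \cS$. Each $S$ is the union of its tuples, so the map is injective.

(ii): By \cite[thm.\ A]{HJV} and (i), $\cG$ is equivalent to $\cW_{\cS}$ for some $\cS$. By (N2) and the noncrossing condition, $\cW_{\cS}$ is the product of the categories
\[
  \cW_S = \add\{ M(x) \mid x \in \Delta(S) \},
\]
where $S$ runs through representatives of the $G$-orbits in $\cS$. Moreover, only translations in the stabiliser $G_S$ contribute to the morphisms in $\cW_S$.

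If $S$ is finite, then $G_S = 0$. If $S$ is infinite, then it contains two distinct tuples in one $G$-orbit. So it crosses a translate of itself by a non-zero element of $G$, and $G_S \neq 0$.

Enumerate $S$ increasingly as $(s_j)$, starting from $j=0$ if $S$ is finite, and put
\[
  \ell'_j = \big|\, S \cap [\rho(s_{j+d}),s_{j+d}] \,\big| - d.
\]
Since $S$ is linked and $\rho$ is non-decreasing, this is a Kupisch series. It has type $A$ if $S$ is finite. Otherwise it has type $\widetilde{A}$, and we take the period given by $G_S$. The enumeration identifies $\Delta(S)$, the relation $\il$, and the group $G_S$ with the corresponding data for $(\ell'_j)$. By (N1) and (N2), $\cW_S$ is equivalent to the distinguished $d$-cluster tilting subcategory of this $d$-Nakayama algebra.

A $d$-cluster tilting subcategory determines its algebra up to Morita equivalence, because its categorically projective objects are the projective modules. This proves (ii). \hfill$\Box$

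\end{document}
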